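\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{{\asymp}}
\newcommand{\vv}{{)(}}

\title{Soicher's graph and a second exceptional state model\\ for the $B_2$ spider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaeger's Higman-Sims state model realizes the $B_2$ spider at $q+q^{-1}=3$,
and no checkerboard model exists at the next value, $q+q^{-1}=4$. We show that
a model does exist there once the white regions are allowed two states. It is
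built from Soicher's graph on 486 vertices, its symmetry group is
$U_4(3).2^2$, and it yields a strongly regular quantum graph with parameters
$(324,57,0,12)$, which no ordinary graph has. We also realize the $A_2$ spider
at these two values of $q$ using the simple groups $L_3(4)$ and $U_3(5)$.
\end{abstract}

\section{Introduction}

A quantum link invariant can be computed by contracting tensors along a link
projection. The usual recipe inserts a correction wherever a strand turns, so
that a closed loop gives a quantum dimension rather than a number of states.
State models that need no such correction are much rarer. The best known are
the checkerboard models \cite{Jones:pacific}, in which the regions of a
projection are colored black and white, each black region is given a state from
a finite set, and each crossing has a weight that depends on the two black
regions that touch it.

Jaeger \cite{Jaeger:spin} found a checkerboard model for a value of the Kauffman
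polynomial whose states are the vertices of the Higman-Sims graph. Kuperberg
\cite{Kuperberg:jaeger} explained it with the $B_2$ spider, a skein theory for
the quantum group $U_q(\mathrm{sp}(4))$. If we put
$$r=q+q^{-1}-1,$$
then for a positive integer $r$ a checkerboard model for this spider amounts to
a strongly regular graph with parameters
\begin{equation}\label{ekrein}
(v,k,\lambda,\mu)=\bigl(r^2(r+3)^2,\ r(r^2+3r+1),\ 0,\ r(r+1)\bigr).
\end{equation}
The Clebsch graph has $r=1$, where $q=1$. The Higman-Sims graph has $r=2$, where
$q$ is the square of the golden ratio. For $r=3$ the parameters are
$(324,57,0,12)$, and there is no such graph \cite{GM:krein,KO:biplanes}. For
$r\ge4$ the question is open.

Kuperberg observed that Jaeger's model gives a functor from the even half of the
representation category of $U_q(\mathrm{sp}(4))$ to that of the Higman-Sims
group, and that this functor turns quantum dimensions into honest dimensions. He
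asked whether other sporadic groups arise from quantum groups in this way.
Later work has recast Jaeger's classification in terms of planar algebras
\cite{Edge} and extended it to quantum graphs \cite{BHV}. The triangle-free
quantum graphs of \cite{BHV} with parameters~(\ref{ekrein}) are twists of the
Clebsch and Higman-Sims graphs. As far as we know, no model of any of these kinds
has been found for the $B_2$ spider with $r>2$.

In this paper, we construct one at $r=3$. The idea is to give the white regions
states as well, which makes the model a face model. Two white states are enough,
and by the nonexistence theorem just quoted, one is not.

\begin{theorem}\label{tmain}
At $q=2+\sqrt3$, the $B_2$ spider has a unitary face model with $162$ black
states and $2$ white states whose symmetry group is $U_4(3).2^2$. Its
normalized state sum on a link projection is the Kauffman polynomial at
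$Q=q^{1/2}$ and $d=-4$, in the parameters of \cite{Kuperberg:jaeger}.
\end{theorem}

The white states can be removed again, at the price of making the algebra of
black states noncommutative. The missing graph then appears as a quantum graph,
and Kuperberg's coincidence of dimensions occurs at a second value of $q$.

\begin{theorem}\label{tquotient}
\textup{(a)} There is a strongly regular quantum graph with parameters
$(324,57,0,12)$. It is not quantum isomorphic to any ordinary graph.

\textup{(b)} At $q=2+\sqrt3$, there is a tensor functor from the even half of the
representation category of $U_q(\mathrm{sp}(4))$ to vector spaces that sends
each representation to a space whose dimension is its quantum dimension.
\end{theorem}

The same two values of $q$ are special for $U_q(\mathrm{sl}(3))$. Here we
normalize $q$ so that the defining representation has quantum dimension
$q^2+1+q^{-2}$.

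\begin{theorem}\label{ta2}
\textup{(a)} At $q+q^{-1}=3$, the $A_2$ spider has a model invariant under the
covering group $4^2.L_3(4)$. It gives a tensor functor from the representations
of $U_q(\mathrm{sl}(3))$ with weights in the root lattice to the representations
of $L_3(4)$. This functor turns quantum dimensions into honest dimensions, and
it sends the adjoint representation to an irreducible one of dimension $63$.

\textup{(b)} At $q+q^{-1}=4$, the $A_2$ spider has a face model with $50$ states
of each of three colors which is invariant under $3.U_3(5)$.
\end{theorem}

Thus three more finite simple groups are tied to quantum groups of rank 2 as the
Higman-Sims group is. None of the three is sporadic, so we do not answer
Kuperberg's question as literally posed. Nor do we decide whether the
graphs~(\ref{ekrein}) exist for $r\ge4$.

\section{Spiders, face models, and positivity}\label{sface}

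We first recall the $B_2$ spider \cite{Kuperberg:spiders,Kuperberg:jaeger}. A web
is a planar graph with single and double edges in which every vertex meets two
single edges and one double edge. Let $r>0$ and put
\begin{align*}
\ell&=-(q^2+q+q^{-1}+q^{-2})=-r(r+3),\\
k&=q^3+q+1+q^{-1}+q^{-3}=r(r^2+3r+1),\\
h&=-(q+2+q^{-1})=-(r+3).
\end{align*}
The skein relations are as follows.
\begin{enumerate}
\item[(R1)] A single loop is a factor of $\ell$, and a double loop is a factor of $k$.
\item[(R2)] A web with a face bounded by one single edge is $0$.
\item[(R3)] A face bounded by two single edges, together with the two double
edges that leave it, is $h$ times one double edge.
\item[(R4)] A web with a face bounded by three single edges is $0$.
\item[(R5)] $\mathsf I-\mathsf H=\hh-\vv$.
\end{enumerate}
The four webs in (R5) have single ends at the corners of a square. In
$\mathsf I$ and $\mathsf H$ the middle edge is double, and it is vertical in
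$\mathsf I$ and horizontal in $\mathsf H$.

We use three results from \cite{Kuperberg:spiders,Kuperberg:jaeger}. First, the
relations assign a unique value to every web on the sphere, if the empty web has
value 1. Second, the combination
\begin{equation}\label{ecrossing}
-q^{1/2}\,\vv-\frac{q^{-1}\,\hh+\mathsf I}{q^{1/2}+q^{-1/2}}
\end{equation}
is a crossing for the Kauffman polynomial at $Q=q^{1/2}$ and $d=-4$. The opposite
crossing is obtained by inverting $q$. Third, if $q$ is not a root of unity, the
webs with single ends, modulo the relations, are the morphisms between tensor
powers of the 4-dimensional representation. The summands of the even tensor powers
form the \emph{even half} of the representation category. On this half, closing up
an endomorphism gives its quantum trace.

Color the faces of a web on the oriented sphere black and white, so that the color
changes across single edges and does not change across double edges. A \emph{face
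model} has a set $Y$ of $n$ black states and a set $U$ of $j$ white states. A state
of the web assigns an element of $Y$ to each black face and an element of $U$ to
each white face. (Face models go back to Baxter. In modern terms we are working in
the planar algebra of a complete bipartite graph \cite{Jones:bipartite}.)

If we shrink a double edge to a point, it is surrounded by four corners. Let their
states be $y,a,y',a'$ in counterclockwise order, with $y,y'\in Y$ and $a,a'\in U$.
The weight of the edge is
\begin{align*}
W_H&=h\,P_{yy'}(a,a') &&\text{if it separates the two black corners,}\\
W_I&=xh\,\Pi_{aa'}(y,y') &&\text{if it separates the two white corners.}
\end{align*}
Here $x$ is a number, each $P_{yy'}$ is a $j\times j$ matrix, and each $\Pi_{aa'}$
is an $n\times n$ matrix. The state sum $Z$ is the sum over all states of the
product of the weights. The normalized state sum is
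$$Z'=j^{-1}x^{-\chi}Z,$$
where $\chi$ is the total Euler characteristic of the black faces. A closed double
strand is handled by inserting a two-sided face in it and dividing by $h$. For a
web in a disk, we fix the states of the faces at the boundary and sum over the others.

We say that the model is \emph{unitary} if it satisfies four conditions.
\begin{enumerate}
\item[(M1)] $jn=\ell^2$ and $x=\ell/j$.
\item[(M2)] Every $P_{yy'}$ and every $\Pi_{aa'}$ is an orthogonal projection,
and $P_{y'y}$ is the transpose of $P_{yy'}$.
\item[(M3)] $P_{yy}$ and $\Pi_{aa}$ annihilate the constant vectors.
\item[(M4)] $xh\,\Pi_{aa'}(y,y')-h\,P_{yy'}(a,a')=\delta_{aa'}-x\,\delta_{yy'}$.
\end{enumerate}
By (M2) and (M4), a weight does not depend on which black corner is read first.
Throughout, $I$ denotes an identity matrix and $N$ a matrix of all 1's.

When $j=1$, the numbers $P_{yy'}$ form the adjacency matrix of a graph with
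parameters~(\ref{ekrein}), and we recover the checkerboard models of
\cite{Kuperberg:jaeger}. There the triangle relation (R4) is derived from 3-point
regularity of the graph. It turns out that no such hypothesis is needed.

\begin{lemma}\label{lunitary}
The normalized state sum of a unitary face model satisfies \textup{(R1)} to
\textup{(R5)} with either coloring. Hence it is the value of the web in the $B_2$
spider.
\end{lemma}

(For $j=1$, the argument below is the classical one by which equality in a Krein
condition forces 3-point regularity \cite{CGS}.)

\begin{proof}
A black disk inside a white face contributes $n/x=\ell$, and a white disk inside a
black face contributes $jx=\ell$. The all-white and all-black empty webs both have
$Z'=1$, because $n=jx^2$. Relation (R2) is (M3). Relation (R3) says $P_{yy'}^2=P_{yy'}$
when the face is white. It says $\Pi_{aa'}^2=\Pi_{aa'}$ when the face is black,
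since that face contributes $x^{-1}$. Relation (R5) is (M4), because joining the two
white corners forces $a=a'$, while joining the two black corners forces $y=y'$ and
lowers $\chi$ by one.

It remains to treat double loops and triangles. Conditions (M1) to (M4) are
unchanged if we exchange the two colors and replace $x$ by $1/x$. So it suffices to
treat one color in each case.

Let $M_{yy'}$ be the $j\times j$ matrix whose $(a,a')$ entry is $xh\,\Pi_{aa'}(y,y')$.
By (M4),
$$M_{yy'}=hP_{yy'}+I-x\,\delta_{yy'}N.$$
Fix $y$, and let $M_y$ be the direct sum of these matrices over all $y'$. It has size
$jn=\ell^2$. Put $\kappa=\sum_{y'}\rank P_{yy'}$. Since $P_{yy}N=NP_{yy}=0$, the matrix
$M_y$ has the eigenvalue $1-\ell$ once, the eigenvalue $1+h$ with multiplicity $\kappa$,
and the eigenvalue $1$ otherwise. Its trace is
$$xh\sum_a\sum_{y'}\Pi_{aa}(y,y')=0$$
by (M3). Thus $\ell^2-\ell+h\kappa=0$, which gives $\kappa=k$. A double loop that bounds
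an empty disk inside a black face with state $y$ contributes $\sum_{y'}\tr P_{yy'}=\kappa$.
This proves the rest of (R1).

Now consider a black triangle. We may assume that the three double edges that leave it
are distinct, since we can subdivide them using (R3). Up to a constant factor, its state
sum with fixed surrounding states is
$$\Delta=\sum_y\Pi_{a_1a_2}(y,y_1)\,\Pi_{a_2a_3}(y,y_2)\,\Pi_{a_3a_1}(y,y_3).$$
Sum $|\Delta|^2$ over all $a_i$ and $y_i$. Because each $\Pi_{aa'}$ is an orthogonal
projection, the result is
$$\sum_{y,y'}\ \sum_{a_1,a_2,a_3}\Pi_{a_1a_2}(y,y')\,\Pi_{a_2a_3}(y,y')\,\Pi_{a_3a_1}(y,y')
=(xh)^{-3}\sum_y\tr M_y^3.$$
Write $p=1-\ell=r^2+3r+1$, so that $k=rp$ and $\ell^2-1=p(p-2)$. Then
$$\tr M_y^3=p^3-k(r+2)^3+(\ell^2-1-k)=p\,\bigl(p^2-r(r+2)^3+r^2+2r-1\bigr).$$
This vanishes, since $p^2-r(r+2)^3=1-2r-r^2$. Therefore every $\Delta$ is zero, which is (R4).
\end{proof}

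\section{The model}\label{smodel}

We look for a unitary model with white states $U=\{0,1\}$. By (M1), it must have
$n=\ell^2/2$ black states and $x=\ell/2$. Let $A$ be the adjacency matrix of a graph on
$Y$, and let $B$ be a Hermitian matrix with $|B_{yy'}|=A_{yy'}$. Thus $B$ puts a phase on
each directed edge. Write $\hat A=I+A$ and $\hat B=I+B$, and define
\begin{equation}\label{eP}
P_{yy'}=\frac12\begin{pmatrix}\hat A_{yy'}&-\hat B_{yy'}\\[2pt]
-\overline{\hat B_{yy'}}&\hat A_{yy'}\end{pmatrix}.
\end{equation}
This is a projection of rank one if $y$ and $y'$ are equal or adjacent, and it is zero
otherwise. It satisfies the parts of (M2) and (M3) that concern $P$. Condition (M4) can be
taken as the definition of $\Pi$, and it gives
\begin{equation}\label{ePi}
\Pi_{00}=\Pi_{11}=\frac{(r+3)(rI-\hat A)+2N}{r(r+3)^2},\qquad
\Pi_{01}=\overline{\Pi_{10}}=\frac{\hat B+rI}{r(r+3)}.
\end{equation}

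\begin{lemma}\label{ltwo}
Suppose that $|Y|=r^2(r+3)^2/2$ and that $\hat A$ has constant row sum $k$. Suppose that
the eigenvalues of $\hat A$ orthogonal to the constants, and all eigenvalues of $-\hat B$,
lie in $\{r,-r(r+2)\}$. Then \textup{(\ref{eP})} and \textup{(\ref{ePi})} define a unitary
face model.
\end{lemma}

\begin{proof}
The matrices~(\ref{ePi}) are Hermitian. The first annihilates the constants, because
$(r+3)(r-k)=-r^2(r+3)^2=-2n$. Every other eigenvalue of either matrix has the form
$(r-\xi)/(r(r+3))$ with $\xi\in\{r,-r(r+2)\}$, so it is $0$ or $1$.
\end{proof}

For $r=3$ we have $\ell=-18$, $h=-6$, $k=57$, $x=-9$ and $n=162$. We need a graph of valence
56 whose other eigenvalues are $2$ and $-16$, and a choice of phases with eigenvalues $14$
and $-4$. Both come from one known graph.

Soicher \cite{Soicher} constructed a distance-transitive graph $\tilde\Gamma$ on 486
vertices with intersection array
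$$\{56,45,16,1;\,1,8,45,56\}$$
and automorphism group $3.U_4(3).2^2$; see also \cite{BH,BVM}. The graph is antipodal, and
the normal subgroup $\langle z\rangle$ of order 3 acts regularly on each antipodal class.
The quotient $\Gamma$ is the strongly regular graph with parameters $(162,56,10,24)$. Its
automorphism group is $U_4(3).2^2$, with vertex stabilizer the split extension
$L_3(4){:}2^2$.

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $Y$ be the vertex set of $\Gamma$ and $A$ its adjacency matrix. Then
$$A^2=56I+10A+24(N-I-A),\qquad\text{that is,}\qquad(A-2I)(A+16I)=24N.$$
Choose a lift $\tilde y$ of each $y\in Y$ and a primitive cube root of unity $\omega$. For
adjacent $y$ and $y'$, there is a unique $e\in\Z/3$ such that $\tilde y$ is adjacent to
$z^e\tilde y'$. Put $B_{yy'}=\omega^e$. Then $B$ is the matrix of the adjacency operator of
$\tilde\Gamma$ on the functions $f$ with $f(zv)=\omega f(v)$.

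Let $A_0,\dots,A_4$ be the distance matrices of $\tilde\Gamma$. The intersection array gives
$$A_1^2=56I+10A_1+8A_2,\qquad A_1A_4=A_3.$$
On the functions just described, $A_4=\omega+\omega^2=-1$, and so $A_3=-A_1$. The sum of all
five distance matrices is zero on these functions, so $A_2$ is zero on them too. Hence
$$(B-14I)(B+4I)=0.$$
Thus $\hat A$ has row sum 57 and other eigenvalues $3$ and $-15$, and $-\hat B$ has
eigenvalues $3$ and $-15$. Lemmas~\ref{ltwo} and~\ref{lunitary} show that we have a unitary
model for the spider at $r=3$, which is $q=2+\sqrt3$.

Since $q^{1/2}+q^{-1/2}=\sqrt6$, equation~(\ref{ecrossing}) and (M4) give the crossing weights
\begin{equation}\label{eweights}
W_\pm(y,a,y',a')=\frac{3\sqrt6}{2}\,q^{\pm1}\delta_{yy'}-q^{\mp1/2}\,\delta_{aa'}
+\sqrt6\,P_{yy'}(a,a').
\end{equation}
The sign is the type of the crossing relative to its black corners. (Reversing this convention
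replaces the link by its mirror image.) With these weights, $\frac12(-9)^{-\chi}Z$ is the
stated value of the Kauffman polynomial.

Finally, changing the lifts $\tilde y$ conjugates $B$ by a diagonal unitary matrix, and we
regard this as a change of gauge. A symmetry of the model is a permutation of $Y$ which,
together with a permutation of $U$, preserves the weights up to gauge. It preserves the diagonal
entries in~(\ref{eP}), so it is an automorphism of $\Gamma$. Conversely, every automorphism of
$\Gamma$ lifts to $\tilde\Gamma$, and the lift either centralizes or inverts $z$. Up to gauge, it
therefore carries $B$ to $B$ or to $\overline B$. In the second case, exchanging the white
states restores~(\ref{eP}).
\end{proof}

\section{Removing the white states}

We now divide the model by a symmetry that exchanges the two white states. This is an instance
of the orbifold construction for face models \cite{FG}.

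\begin{lemma}\label{lsigma}
There are an involution $\sigma$ of $\Gamma$ and a choice of lifts such that
$B_{\sigma y,\sigma y'}=\overline{B_{yy'}}$ for all $y$ and $y'$.
\end{lemma}

\begin{proof}
The stabilizer of a vertex $v$ of $\tilde\Gamma$ is isomorphic to $L_3(4){:}2^2$, so it is
generated by involutions. By distance-transitivity, it exchanges the antipodes $zv$ and $z^2v$.
So some involution $\sigma$ exchanges them, and this $\sigma$ inverts $z$. In each antipodal
class preserved by $\sigma$, choose a fixed point as the lift. In each pair of classes exchanged
by $\sigma$, choose two lifts exchanged by $\sigma$. If $\tilde y$ is adjacent to $z^e\tilde y'$,
then the lift of $\sigma y$ is adjacent to $z^{-e}$ times the lift of $\sigma y'$.
\end{proof}

We recall the definition of a quantum graph \cite{MRV,BHV}. Let $\cB$ be a finite-dimensional
$C^*$-algebra with multiplication $m$. Let $\psi$ be the trace of its regular representation,
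and give $\cB$ the inner product $\psi(f^*g)$. The Schur product of two operators on $\cB$ is
$$S\star T=m(S\otimes T)m^*.$$
A \emph{quantum graph} is a self-adjoint operator $\cA$ on $\cB$ that commutes with $f\mapsto f^*$
and satisfies $\cA\star\cA=\cA$ and $\cA\star I=0$. When $\cB$ is commutative, this is the
adjacency matrix of an ordinary graph. Put $\cN f=\psi(f)1$. The quantum graph is strongly regular
with parameters $(v,k,\lambda,\mu)$ if $\dim\cB=v$, $\cA1=k1$, and
$$\cA^2=kI+\lambda\cA+\mu(\cN-I-\cA).$$
A quantum isomorphism intertwines $\cA$, $\cN$ and $I$, so it preserves these parameters.

\begin{proof}[Proof of Theorem~\ref{tquotient}]
(a) Let $\cB$ be the crossed product $\C^Y\rtimes\langle\sigma\rangle$, which has dimension 324.
Write its elements as $f_0+f_1\sigma$ with $f_0,f_1\in\C^Y$, and define
$$\cA(f_0+f_1\sigma)=\hat Af_0-(\hat Bf_1)\sigma.$$
If $p_y$ is the indicator function of $y$, the elements $p_y\sigma^e$ form an orthogonal basis,
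each of squared norm 2. So $\cA$ is self-adjoint. It commutes with the involution of $\cB$ by
Lemma~\ref{lsigma}, since $(f_1\sigma)^*=(\bar f_1\circ\sigma)\sigma$.

In this basis,
$$m^*(p_y\sigma^e)=\frac12\sum_{e_1+e_2=e}p_y\sigma^{e_1}\otimes p_{\sigma^{e_1}y}\sigma^{e_2}.$$
Suppose that $S$ and $T$ act on $f_0$ and $f_1$ separately, by matrices $S_0,S_1$ and $T_0,T_1$.
Then so does $S\star T$, and
$$(S\star T)_e(y,y')=\frac12\sum_{e_1+e_2=e}S_{e_1}(y,y')\,T_{e_2}(\sigma^{e_1}y,\sigma^{e_1}y').$$
For $S=T=\cA$, this gives the entries
$$\tfrac12\bigl(\hat A_{yy'}^2+|\hat B_{yy'}|^2\bigr)=\hat A_{yy'}
\qquad\text{and}\qquad-\hat A_{yy'}\hat B_{yy'}=-\hat B_{yy'},$$
so $\cA\star\cA=\cA$. For $S=\cA$ and $T=I$, both components are
$\frac12(\delta_{yy'}-\delta_{yy'})=0$. Thus $\cA$ is a quantum graph.

We have $\cA1=57$ and $\cN(f_0+f_1\sigma)=2Nf_0$. The quadratic equations for $A$ and $B$ in
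Section~\ref{smodel} together say that $(\cA-3I)(\cA+15I)=12\,\cN$, or
$$\cA^2=57I+12(\cN-I-\cA).$$
So the parameters are $(324,57,0,12)$. No ordinary graph has these parameters
\cite{GM:krein,KO:biplanes}, so none is quantum isomorphic to $\cA$.

(b) Let $\sigma$ act on $Y$ as in Lemma~\ref{lsigma} and on $U=\Z/2$ by adding 1. By~(\ref{eP}),
it preserves all weights exactly. Consider a web in a rectangle with $2s$ single ends at the
bottom and $2s'$ at the top, and color its leftmost face white. The states along the bottom form a
sequence $(a_0,y_1,a_1,\dots,y_s,a_s)$. We fix $a_0=0$ and encode the sequence by the pairs
$$(\sigma^{a_{i-1}}y_i,\ a_i-a_{i-1}),\qquad1\le i\le s.$$
This is a bijection onto $(Y\times\Z/2)^s$. We do the same along the top. The state sums with
fixed boundary states, multiplied by $x^{s-\chi}$, are then the entries of a linear map
$$(\C^{324})^{\otimes s}\longrightarrow(\C^{324})^{\otimes s'}.$$

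These maps respect the skein relations by Lemma~\ref{lunitary}. Stacking webs composes the maps,
because gluing along $s'$ black intervals lowers $\chi$ by $s'$. Placing webs side by side gives
the tensor product of the maps. Indeed, if the white face between the two webs has state 1, we
apply $\sigma$ to all states of the right-hand web; this changes neither its weight nor the
encoding of its boundary. Passing to images of idempotents, we obtain a tensor functor on the
even half.

When $s=s'$, the trace of the map is the state sum of the closed-up web with its outer face in
state 0, multiplied by the usual factor $x^{-\chi}$ for the closed-up web. By the symmetry
$\sigma$ this is $Z'$, which is the quantum trace. So the rank of the image of an idempotent is
the quantum dimension of the corresponding representation.
\end{proof}

\section{The $A_2$ spider}

An $A_2$ web is a planar trivalent graph with oriented edges in which each vertex is a source or
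a sink \cite{Kuperberg:spiders}. Put $t=q+q^{-1}$. After rescaling the vertices to remove a sign,
the relations say that a loop is $t^2-1$, that a two-sided face is $t$ times an edge, and that a
square is the sum of its two smoothings. For $q$ not a root of unity, the webs modulo these
relations are the morphisms between tensor products of the two 3-dimensional representations of
$U_q(\mathrm{sl}(3))$.

The faces of a web can be colored by $\Z/3$ so that the color increases by one when we cross an
edge from left to right. A model has a finite set $X_i$ of states for each color. It has a Hilbert
space $V_{uv}$, possibly zero, for each $u\in X_i$ and $v\in X_{i+1}$. Finally, it has a tensor
$$T_{uvw}\in V_{uv}\otimes V_{vw}\otimes V_{wu}$$
for each triple of states of the three colors. To evaluate a web, we assign states to the faces,
place $T$ at each source and its adjoint $T^*$ at each sink, contract along the edges, and sum over
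the states of the interior faces. These data are a form of Ocneanu's cell systems, which have been
studied mainly when $q$ is a root of unity \cite{EP}.

For $u,u'\in X_i$, contracting $T^*_{uvw}$ with $T_{u'vw}$ along $V_{vw}$ defines an operator
$$H_{uu'}:\bigoplus_{v\in X_{i+1}}V_{uv}\otimes V_{u'v}^*\longrightarrow
\bigoplus_{w\in X_{i-1}}V_{wu}^*\otimes V_{wu'}.$$
A square face is a composition $H^*H$. So the three relations amount to the following conditions,
for all colors and states.
\begin{enumerate}
\item[(A1)] $\sum_v\dim V_{uv}=\sum_w\dim V_{wu}=t^2-1$.
\item[(A2)] Contracting $T_{uvw}$ with $T^*_{uvw}$ along $V_{vw}$ and $V_{wu}$, and summing over $w$,
gives $t$ times the identity of $V_{uv}$.
\item[(A3)] $H_{uu'}^*H_{uu'}=I+\delta_{uu'}E$, where $E(f)=\tr(f)\,1$ on $\bigoplus_v\End(V_{uv})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ta2}(a)]
We use the following facts from \cite{Atlas}. The nontrivial irreducible characters of $L_3(4)$ have
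degrees $20,35,35,35,45,45,63,63,64$. The covering group $G=4^2.L_3(4)$ has an automorphism $\theta$
of order 3 with no nontrivial fixed point on the center. It has irreducible representations of
dimension 8, and the irreducible representations with the same central character as any one of them
have dimensions $8,8,56,64,80,80$.

If $V$ is irreducible of dimension 8, then the traceless part of $\End(V)$ is a 63-dimensional
representation of $L_3(4)$ with no invariant vector. It is irreducible, since every smaller
nontrivial degree is a multiple of 5. (Thus $G$ is a unitary 2-group in the sense of \cite{BNRT}.)

Fix one such representation $V_0$, with central character $\zeta$, and let $V_1$ be its twist by
$\theta$. There are only two characters of degree 63, so $\theta$ fixes both. Hence
$\End(V_0)\cong\End(V_1)$, and therefore
$$\dim\End_G(V_0\otimes V_1)=\dim\mathrm{Hom}_G(\End(V_0),\End(V_1))=2.$$
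So $V_0\otimes V_1$ has exactly two irreducible summands. Since $1+\theta+\theta^2=0$ on the center,
its central character $\zeta\zeta^\theta$ is the inverse of $\zeta^{\theta^2}$, which again belongs to
an 8-dimensional representation. By the list of dimensions, the two summands have dimensions 8 and 56.
Let $V_2$ be the dual of the first. Then there is an invariant tensor
$T\in V_0\otimes V_1\otimes V_2$, and we scale it so that $\|T\|^2=24$.

Take one state of each color, with the spaces $V_0,V_1,V_2$, and take $t=3$. Condition (A1) is clear,
and (A2) follows from Schur's lemma. By (A2), both $H$ and $H^*$ send the identity to 3 times the
identity. By Schur's lemma, $H^*H$ is a scalar $c$ on the 63-dimensional traceless part. The matrix $H$
has the same entries as the contraction of $T$ with $T^*$ along one factor. By (A2), that contraction is
3 times a projection of rank 8 on the other two factors. So
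$$9+63c=\tr H^*H=9\cdot8,$$
and $c=1$. This is (A3), since $I+E$ is 9 on the identity and 1 on the traceless part.

A tensor product of 3-dimensional representations has its weights in the root lattice exactly when the
corresponding sequence of colors returns to where it started. If it starts at color 0, the model assigns
to it a tensor product of the $V_i$ and their duals on which the center of $G$ acts trivially. To webs
it assigns equivariant maps. This is the required functor. Closing up a web computes the ordinary trace,
so quantum dimensions become honest dimensions. The adjoint representation goes to the traceless part of
$\End(V_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ta2}(b)]
We use the following facts \cite{Atlas,BVM}. The group $G=3.U_3(5)$ acts on the set $X_0$ of 50 vertices
of the Hoffman-Singleton graph. It has two orbits $X_1$ and $X_2$ on the cocliques of size 15, each with
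50 elements. The stabilizers in the three actions are three classes of subgroups $3.A_7$. An automorphism
$\theta$ that is trivial on the center permutes these classes, and so the sets $X_i$, cyclically. Each
stabilizer has orbits of sizes 15 and 35 on each of the other two sets. It is 2-transitive on the orbit of
size 15, with point stabilizer $3\times L_2(7)$. We call two elements of different sets \emph{adjacent} if
one lies in the orbit of size 15 of the other. A vertex is adjacent to the cocliques that contain it.
Adjacent cocliques share 8 vertices, which form one orbit of $L_2(7)$. Two distinct cocliques in $X_2$ share
0 or 5 vertices, and in the second case the group that fixes both is $A_5$ modulo the center. Finally, the
irreducible representations of $3.A_7$ with a given nontrivial central character have dimensions
$6,15,15,21,21,24,24$.

It follows that every adjacent pair lies in 8 triangles, and that $G$ is transitive on triangles with
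stabilizer $K=3\times(7{:}3)$. The triangles at an element define an 8-regular bipartite graph between its
two sets of 15 neighbors. By 2-transitivity, two elements on the same side of this graph have
$8\cdot7/14=4$ common neighbors.

For adjacent $u\in X_i$ and $v\in X_{i+1}$, let $V_{uv}$ be a line. We make these lines into a
$G$-equivariant bundle by letting the stabilizer $3\times L_2(7)$ act through a fixed nontrivial character
of the center, the same for all $i$. The three sides of a triangle give three characters of $K$. After
composing $\theta$ with an inner automorphism, we may assume that it preserves the triangle, and then it
permutes these characters cyclically. The abelianization of $K$ is $(\Z/3)^2$. Here $\theta$ is trivial on
the central factor, and also on the quotient by it, since every automorphism of $7{:}3$ is trivial on its
abelianization. So $1+\theta+\theta^2=(\theta-1)^2=0$ on this group, and the product of the three characters
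is trivial. There is therefore an invariant family $T_{uvw}$, supported on the triangles, with
$|T_{uvw}|^2=\frac12$.

Take $t=4$. Conditions (A1) and (A2) say that $15=t^2-1$ and $8\cdot\frac12=t$. The matrix $2H_{uu}$ is the
incidence matrix of the bipartite graph at $u$, so
$$H_{uu}^*H_{uu}=\tfrac14(4I+4N)=I+E.$$

Now let $u\ne u'$, and suppose that they have a common neighbor $v\in X_{i+1}$. The domain of $H_{uu'}$ is
the representation of $A_5$ induced from the character of $A_4$ on $V_{uv}\otimes V_{u'v}^*$. The
15-dimensional representation $\bigoplus_uV_{uv}$ of the stabilizer of $v$ is irreducible, by the list of
dimensions for $3.A_7$. By Mackey's criterion, the character of $A_4$ is therefore nontrivial. So it induces
the irreducible 5-dimensional representation of $A_5$, and $H_{uu'}^*H_{uu'}$ is a scalar. Its diagonal
entry at $v$ is
$$\sum_w|T_{uvw}|^2\,|T_{u'vw}|^2=4\cdot\tfrac14=1.$$
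This proves (A3).
\end{proof}

\section{Discussion}

Together with Jaeger's model, the models of this paper fill a small table of simple groups:
$$\begin{array}{c|cc}
&q+q^{-1}=3&q+q^{-1}=4\\ \hline
A_2&L_3(4)&U_3(5)\\
B_2&HS&U_4(3)
\end{array}$$
The three new groups are all subgroups of McLaughlin's sporadic group. The graph $\Gamma$ is the second
subconstituent of the McLaughlin graph, and $\tilde\Gamma$ lies in the same way inside Soicher's triple
cover of the Suzuki graph \cite{Soicher}. Each of the three constructions needs a nontrivial covering
group, which may explain why they do not appear among checkerboard models.

The numerology of \cite{Kuperberg:jaeger} carries over, with sums in place of single dimensions. At
$q=2+\sqrt3$, the representations of dimensions 4, 5 and 10 have quantum dimensions 18, 57 and 266. The
first is the square root of $2\cdot162$. The other two split according to the two white states as
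$$57=21+36,\qquad266=140+126.$$
The first summands are the dimensions of the nontrivial eigenspaces of $A$, which carry representations
of $U_4(3)$. The second summands are the dimensions of the eigenspaces of $B$, which carry representations
of $3.U_4(3)$.

The two $B_2$ models are complementary. At $r=3$ there is a model with two white states but no checkerboard
model. At $r=2$ there is a checkerboard model, but Lemma~\ref{ltwo} would need a strongly regular graph with
parameters $(50,21,4,12)$, which violates the absolute bound. The next case of Lemma~\ref{ltwo} needs a graph
with parameters $(392,115,18,40)$ and suitable phases, and we do not know whether these exist.

Finally, Theorem~\ref{tquotient} bears on the open problem about the graphs~(\ref{ekrein}). An argument that
applies equally to quantum graphs cannot rule out all $r\ge3$, since it already fails at $r=3$. So a proof that
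Jaeger's model is the last checkerboard model for the $B_2$ spider must use the commutativity of the algebra of
states. For face models, it is now natural to ask the opposite question: does one exist for every integer $r$?

\end{document}
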